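\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={(\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{obs}[theorem]{Observation}

\begin{document}
\title[Spanning $2$-spheres in random $2$-complexes]{A short proof of the sharp threshold for spanning $2$-spheres in random $2$-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luria and Tessler proved that a spanning $2$-sphere appears in the Linial--Meshulam random $2$-complex at the sharp threshold $p=\sqrt{e/(\gamma n)}$, where $\gamma=4^4/3^3$.

We give a short proof of their theorem. We apply the second moment method to spheres of bounded degree, made by filling the faces of one fixed triangulation with independent random discs of constant size. The only enumerative input is the exponential growth rate in Tutte's formula.
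\end{abstract}

\maketitle

\section{Introduction}
By a theorem of P\'osa \cite{Posa}, the random graph $G(n,p)$ becomes Hamiltonian when $p$ has order $\frac{\log n}{n}$, long after the expected number of Hamiltonian cycles has become large. Luria and Tessler \cite{LT} discovered that one dimension higher there is no such delay: the first moment predicts even the leading constant of the threshold. They studied the following analogue of a Hamiltonian cycle.

\begin{dfn}
Let $S_n$ be the set of simplicial complexes with vertex set $[n]$ that are homeomorphic to the $2$-sphere. If $X$ is a complex on $[n]$, a member of $S_n$ contained in $X$ is called a \emph{Hamiltonian sphere} of $X$.
\end{dfn}

The Linial--Meshulam complex $X_2(n,p)$ \cite{LM} consists of the complete graph on $[n]$ and a random set of triangles, each included independently with probability $p$. Tutte's enumeration of triangulations \cite{Tutte} shows that a Hamiltonian sphere requires $p=\Omega(n^{-1/2})$. Parczyk and Person \cite{ParPer}, extending a theorem of Riordan \cite{Rior} to hypergraphs, showed that $p=\omega(n^{-1/2})$ suffices for any prescribed sphere of bounded degree. For the related problem of spanning triangulations in $G(n,p)$, see \cite{BF,VZ}.

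The sharp threshold was found in \cite{LT}, by a long second moment computation over all of $S_n$, and we know of no other proof. Luria and Peled \cite{LP} later gave a lighter computation for triangulated discs with about $\log^2 n$ vertices, which relies on the discs being small. Here we give a short proof of the spanning result.

\begin{theorem}[Luria and Tessler]\label{thm:main}
Fix $0<\varepsilon<1$, put $\gamma=4^4/3^3$, and let $X\sim X_2(n,p)$.
\begin{enumerate}
\item\label{it:first} For $p<(1-\varepsilon)\sqrt{e/(\gamma n)}$, the complex $X$ has a Hamiltonian sphere with probability $o(1)$.
\item\label{it:second} For $p>(1+\varepsilon)\sqrt{e/(\gamma n)}$, the complex $X$ has a Hamiltonian sphere with probability $1-o(1)$.
\end{enumerate}
\end{theorem}

The proof of Item \ref{it:second} gives slightly more. With probability $1-O_\varepsilon(n^{-1/2})$, there is a Hamiltonian sphere whose maximum degree is bounded in terms of $\varepsilon$ alone.

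\subsection{The plan of the proof}
\subsubsection{The main ideas}
To apply the second moment method, one must bound the probability that a random sphere contains a given set $F$ of triangles. In \cite{LT} the sphere is uniform in $S_n$. This leads to counting the embeddings of $F$ in the sphere and the triangulations of the uncovered regions. Vertices of high degree and nested components make these counts delicate.

We choose a different random sphere. Take a fixed triangulation of bounded degree, replace almost every face by an independent, uniformly random triangulated disc with $k$ interior vertices, and label the vertices at random. Here $k$ is a large constant. Each disc can be chosen in $t_k=\gamma^{k+o(k)}$ ways, so these spheres have nearly the full exponential growth rate. Their degrees are bounded, and $F$ pays a factor of $1/t_k$ for each disc that it covers completely. The uncovered regions play no role.

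The remaining estimates can be crude, for two reasons. By Euler's formula, each boundary edge of $F$ contributes a factor of order $n^{-1/6}$, so we may lose any constant factor per boundary edge. This takes care of the partly covered discs. And since $t_k$ is exponential in $k$, we may lose a factor polynomial in $k$ per covered disc. This is enough to say where its corners are.

Several ingredients are borrowed. The first moment argument and the expansion of the second moment over common subsets are as in \cite{LT}. That expansion, and its factorization over components when degrees are bounded, follow Riordan \cite{Rior}. Luria and Peled \cite{LP} also pass to a subfamily of triangulations, though a different one, and they use an inequality like our Lemma \ref{lem:euler}. Lemma \ref{lem:patches} is the standard percolation bound for lattice animals, see \cite{Kesten,Hammond}. What we add is the choice of the random sphere and its analysis in Subsections \ref{subsec1} and \ref{subsec2}.

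\subsubsection{The structure of the paper}
Section \ref{sec:planar} has two elementary lemmas on connected sets of triangles in a sphere. Section \ref{sec:triangulations} states Tutte's formula and constructs the random sphere. Section \ref{sec:proof} proves Theorem \ref{thm:main}. Apart from Tutte's formula, we use only textbook facts such as Euler's formula and the Jordan curve theorem.

\section{Planar Patches}\label{sec:planar}
We identify a triangulated sphere or disc with its set of triangles. Thus $|s|=2n-4$ for $s\in S_n$. The degree of a vertex of $s$ is its number of neighbors, which is also the number of triangles containing it.

For a set $F$ of triangles, let $V(F)$ be its vertex set and let $v(F)=|V(F)|$. A \emph{boundary edge} of $F$ is an edge lying in exactly one triangle of $F$, and $b(F)$ is the number of boundary edges. Connectivity refers to the union of the closed triangles, so different components of $F$ have disjoint vertex sets.

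\begin{dfn}
A \emph{patch} of $s\in S_n$ is a nonempty connected set of triangles $K\subsetneq s$.
\end{dfn}

\begin{lem}\label{lem:euler}
Every patch $K$ satisfies $b(K)\geq 3$ and
\[
v(K)\geq \frac{|K|}{2}+2+\frac{b(K)}{6}.
\]
\end{lem}
\begin{proof}
The vertices and edges of $K$ form a connected simple graph on the sphere, with $(3|K|+b(K))/2$ edges. Its faces are the triangles of $K$ and $h\geq1$ further faces, which we call holes. Every hole is bordered by at least three edges. Each such edge has a triangle of $K$ on its other side, so $b(K)\geq 3h\geq3$. Euler's formula now gives
\[
v(K)=2+\frac{3|K|+b(K)}{2}-|K|-h\geq 2+\frac{|K|}{2}+\frac{b(K)}{6}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:patches}
Let $s\in S_n$ have maximum degree at most $\Delta$, and let $0<\theta<1$. Then
\[
\sum_{K\text{ a patch of }s}\theta^{|K|}(1-\theta)^{2\Delta b(K)}\leq n.
\]
\end{lem}
\begin{proof}
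Suppose that a triangle of $s\setminus K$ contains a vertex $x$ of $K$. Going around $x$ we pass from $K$ to $s\setminus K$, so $x$ is an endpoint of a boundary edge of $K$. Hence at most $2\Delta b(K)$ triangles of $s\setminus K$ touch $K$.

Now keep each triangle of $s$ independently with probability $\theta$. The probability that $K$ is a component of the kept set is at least $\theta^{|K|}(1-\theta)^{2\Delta b(K)}$. The sum is therefore at most the expected number of components, which is at most $n$.
\end{proof}

\section{Triangulations}\label{sec:triangulations}
A \emph{$k$-disc} is a simplicial complex homeomorphic to a closed disc, with $k$ interior vertices and three boundary vertices, called its \emph{corners}. It has $2k+1$ triangles. Any two of them are joined by a chain of triangles in which consecutive ones share an edge. Two $k$-discs with the same corners are \emph{equivalent} if some isomorphism between them fixes each corner.

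\begin{obs}\label{obs:rigid}
An isomorphism between two $k$-discs is determined by its values on the corners. Indeed, these values determine it on the unique triangle containing a given boundary edge. Once it is determined on a triangle, it is determined on every triangle that shares an edge with that one.
\end{obs}

\begin{theorem}[Tutte \cite{Tutte}]\label{thm:Tutte}
The number of equivalence classes of $k$-discs with three given corners is
\[
t_k=\frac{2\,(4k+1)!}{(k+1)!\,(3k+2)!}.
\]
In particular, $t_k=\gamma^{k+o(k)}$ as $k\to\infty$.
\end{theorem}

We now construct the random sphere. Fix $k\geq1$, and put
\[
q=2k+1,\qquad \Delta=6(k+1),\qquad L=\left\lfloor\frac{2n-4}{q}\right\rfloor,\qquad m=n-kL.
\]
Since $m\geq n/q$, we have $m\geq4$ for large $n$. Fix a sphere in $S_m$ of maximum degree at most $6$, and call it the \emph{frame}. For example, start from the boundary of the tetrahedron on $\{1,2,3,4\}$, and for $i=5,\ldots,m$ subdivide the triangle $\{i-3,i-2,i-1\}$ into three by a new vertex $i$. Neighbors then differ by at most $3$.

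The frame has $2m-4$ triangles, and $2m-4-L=2n-4-qL$ lies between $0$ and $2k$. Fix $L$ of these triangles and call them \emph{cells}. At most $2k$ frame triangles are left over. Distribute the vertices $m+1,\ldots,n$ among the cells, $k$ to each. For every cell $Q$ fix a \emph{list} of $t_k$ pairwise inequivalent $k$-discs, whose corners are the vertices of $Q$ and whose interior vertices are those given to $Q$.

\begin{dfn}\label{dfn:sphere}
Let $G$ be obtained from the frame by replacing each cell by a uniformly random disc from its list, independently for different cells. Let $\sigma=\pi(G)$, where $\pi$ is a uniformly random permutation of $[n]$, independent of $G$.
\end{dfn}

Every outcome of $G$ belongs to $S_n$ and contains exactly one disc from each list. Call two vertices \emph{potential neighbors} if they are adjacent in some outcome of $G$. A vertex of the frame has at most $6+6k$ potential neighbors, and any other vertex has at most $k+2$. Thus every vertex has at most $\Delta$ potential neighbors. In particular, $\sigma$ has maximum degree at most $\Delta$.

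\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Deleting a triangle from a member of $S_n$ leaves an $(n-3)$-disc, so $|S_n|\leq n!\,t_{n-3}$. For $p$ as in Item \ref{it:first}, the expected number of Hamiltonian spheres in $X$ is therefore at most
\[
n!\,t_{n-3}\,p^{2n-4}\leq(1-\varepsilon)^{2n}e^{o(n)}=o(1).
\]
This proves Item \ref{it:first}.

For Item \ref{it:second} we may assume, by monotonicity, that $p=(1+\varepsilon)\sqrt{e/(\gamma n)}$. Set
\[
\lambda=\left(\frac{7\Delta^2}{t_k}\right)^{1/q},\qquad 
\theta=\frac{\lambda}{p}\sqrt{\frac{e}{n}}=\frac{\lambda\sqrt{\gamma}}{1+\varepsilon}.
\]
By Theorem \ref{thm:Tutte}, $\lambda\to\gamma^{-1/2}$ as $k\to\infty$. We fix $k=k(\varepsilon)$ so that $\theta<1$. From now on all constants may depend on $\varepsilon$, and $n$ is large.

We count the Hamiltonian spheres of $X$ with weights given by the law of $\sigma$:
\[
Z=p^{-(2n-4)}\sum_{s\in S_n}\Pr(\sigma=s)\,\mathbf{1}_{\{s\subseteq X\}}.
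\]
Then $\mathbb{E}[Z]=1$, so $\Pr(Z>0)\geq1/\mathbb{E}[Z^2]$ by the Cauchy--Schwarz inequality. Since $p^{-|s\cap s'|}\leq\sum_{F\subseteq s\cap s'}p^{-|F|}$, we have
\[
\mathbb{E}[Z^2]=\sum_{s,s'}\Pr(\sigma=s)\Pr(\sigma=s')\,p^{-|s\cap s'|}
\leq\sum_{s}\Pr(\sigma=s)\sum_{F\subseteq s}p^{-|F|}\Pr(F\subseteq\sigma).
\]
It is therefore enough to prove that
\begin{equation}\label{eq:goal}
\sum_{F\subseteq s}p^{-|F|}\Pr(F\subseteq\sigma)\leq1+O(n^{-1/2}),
\end{equation}
uniformly over all $s\in S_n$ of maximum degree at most $\Delta$. We fix such an $s$ for the rest of the proof.

\subsection{Step one: Counting the placements of a patch}\label{subsec1}
Let $K$ be a patch of $s$. A \emph{placement} of $K$ is an injection $\phi:V(K)\to[n]$ such that $\phi(K)$ is contained in some outcome of $G$. A \emph{block} of $\phi$ is a set $B\subseteq K$ such that $\phi(B)$ is a disc from the list of some cell. Different blocks correspond to different cells and have no triangle in common. A triangle of $K$ that lies in no block is \emph{loose}.

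\begin{lem}\label{lem:loose}
A placement of $K$ has at most $2q\,b(K)$ loose triangles. Its number of blocks lies between $|K|/q-2b(K)$ and $|K|/q$.
\end{lem}
\begin{proof}
Fix an outcome of $G$ that contains $\phi(K)$. The image of a loose triangle is either one of the at most $2k$ leftover frame triangles, or lies in the disc of a cell that $\phi(K)$ covers only partly. Such a disc has two triangles with a common edge, exactly one of which is in $\phi(K)$. This edge is interior to the disc and is a boundary edge of $\phi(K)$. So there are at most $b(K)$ partly covered discs, and at most $2k+2k\,b(K)\leq2q\,b(K)$ loose triangles. The second claim follows, as each block has $q$ triangles.
\end{proof}

\begin{lem}\label{lem:placements}
The number of placements of $K$ is at most $n\,(7\Delta^2)^{|K|/q+2q\,b(K)}$.
\end{lem}
\begin{proof}
We reveal a placement $\phi$ in rounds. Fix a vertex $x_0$ of $K$ that also lies in a triangle of $s\setminus K$, such as an endpoint of a boundary edge. First reveal $\phi(x_0)$, for which there are at most $n$ possibilities.

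Since $K$ is connected, as long as $\phi$ is not fully known, some triangle $\tau\in K$ has both a revealed vertex $x$ and an unrevealed vertex. Take the first such pair $(\tau,x)$ in a fixed order. The next round is of one of two kinds.

\emph{If $\tau$ is loose,} we reveal $\phi$ on $\tau$. The other two vertices of $\tau$ are mapped to potential neighbors of $\phi(x)$, so there are at most $\Delta^2$ possibilities.

\emph{If $\tau$ lies in a block $B$,} we reveal $B$ and the values of $\phi$ on $V(B)$. This block has not been treated before, because $\tau$ has an unrevealed vertex. It is a $k$-disc inside the sphere $s$, so its interior vertices lie in no triangle of $s\setminus B$. Hence none of them is $x_0$, and none was revealed in an earlier round. It follows that $x$ is a corner of $B$.

The cell $Q$ corresponding to $B$ is thus one of at most $6$ cells containing $\phi(x)$. The preimages $y,z$ of its other two vertices are neighbors of $x$ in $s$. This gives at most $6\Delta^2$ possibilities for $(Q,y,z)$, and these data determine everything revealed in the round. Indeed, the cycle $xyz$ cuts $s$ into two discs, and $B$ is the one containing $\tau$. Exactly one disc in the list of $Q$ is isomorphic to $B$ with the given matching of corners, and the isomorphism is unique by Observation \ref{obs:rigid}.

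So, given the earlier rounds, a round has at most $7\Delta^2$ possible results, counting both kinds. No block or loose triangle is treated twice, so by Lemma \ref{lem:loose} there are at most $|K|/q+2q\,b(K)$ rounds.
\end{proof}

\subsection{Step two: The probability of containing a set of triangles}\label{subsec2}
Let $C=t_k^2\,(7\Delta^2)^{2q}$.

\begin{prop}\label{prop:contain}
For every $F\subsetneq s$,
\[
\Pr(F\subseteq\sigma)\leq\prod_{K}n\left(\frac{e}{n}\right)^{v(K)}\lambda^{|K|}\,C^{b(K)},
\]
where $K$ runs over the components of $F$.
\end{prop}
\begin{proof}
Write $v=v(F)$. The restriction of $\pi^{-1}$ to $V(F)$ is uniform among the injections $\phi:V(F)\to[n]$, and is independent of $G$. The number of these injections is $n(n-1)\cdots(n-v+1)\geq(n!)^{v/n}\geq(n/e)^v$. Therefore
\[
\Pr(F\subseteq\sigma)\leq\left(\frac{e}{n}\right)^{v}\sum_{\phi}\Pr(\phi(F)\subseteq G).
\]
A summand vanishes unless $\phi$ restricts to a placement of every component. By Lemma \ref{lem:placements}, the number of such $\phi$ is at most
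\[
\prod_K n\,(7\Delta^2)^{|K|/q+2q\,b(K)}.
\]
For such a $\phi$, the event $\phi(F)\subseteq G$ prescribes the disc chosen in the cell of each block. These cells are all different, since the images of different components have no common vertex. By independence and Lemma \ref{lem:loose},
\[
\Pr(\phi(F)\subseteq G)\leq\prod_K t_k^{-|K|/q+2b(K)}.
\]
Multiplying these bounds and using $v=\sum_K v(K)$ proves the proposition.
\end{proof}

\subsection{Last step: Summing over patches}\label{subsec3}
For a patch $K$ of $s$, Lemma \ref{lem:euler} and the definition of $\theta$ give
\[
p^{-|K|}\,n\left(\frac{e}{n}\right)^{v(K)}\lambda^{|K|}\,C^{b(K)}
\leq\frac{e^2}{n}\,\theta^{|K|}\left(C\left(\frac{e}{n}\right)^{1/6}\right)^{b(K)}=:w(K).
\]
Define $\eta$ by $C(e/n)^{1/6}=\eta\,(1-\theta)^{2\Delta}$. Then $\eta=O(n^{-1/6})$, and in particular $\eta\leq1$ for large $n$. Since $b(K)\geq3$, Lemma \ref{lem:patches} yields
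\[
\sum_K w(K)\leq\frac{e^2\eta^3}{n}\sum_K\theta^{|K|}(1-\theta)^{2\Delta b(K)}\leq e^2\eta^3=O(n^{-1/2}),
\]
where the sums run over all patches of $s$.

A set $F\subsetneq s$ is determined by its components, which are patches. By Proposition \ref{prop:contain}, its term in \eqref{eq:goal} is at most the product of $w(K)$ over these components. Hence
\[
\sum_{F\subsetneq s}p^{-|F|}\Pr(F\subseteq\sigma)\leq\prod_{K\text{ a patch of }s}\bigl(1+w(K)\bigr)\leq\exp(e^2\eta^3)=1+O(n^{-1/2}).
\]
Only the term $F=s$ remains. Let $K$ be the patch obtained by deleting one triangle from $s$. For large $n$,
\[
p^{-|s|}\Pr(s\subseteq\sigma)\leq p^{-1}\,p^{-|K|}\Pr(K\subseteq\sigma)\leq p^{-1}w(K)\leq p^{-1}\theta^{2n-5},
\]
which is exponentially small. This proves \eqref{eq:goal}. Thus, with probability $1-O(n^{-1/2})$, we have $Z>0$, and then $X$ has a Hamiltonian sphere of maximum degree at most $\Delta$. \qed

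\begin{thebibliography}{99}

\bibitem{BF}
B.~Bollob\'as and A.~M.~Frieze, \emph{Spanning maximal planar subgraphs of random graphs}, Random Structures Algorithms \textbf{2} (1991), 225--231.

\bibitem{Hammond}
A.~Hammond, \emph{Critical exponents in percolation via lattice animals}, Electron. Commun. Probab. \textbf{10} (2005), 45--59.

\bibitem{Kesten}
H.~Kesten, \emph{Percolation Theory for Mathematicians}, Birkh\"auser, Boston, 1982.

\bibitem{LM}
N.~Linial and R.~Meshulam, \emph{Homological connectivity of random $2$-complexes}, Combinatorica \textbf{26} (2006), 475--487.

\bibitem{LP}
Z.~Luria and Y.~Peled, \emph{On simple connectivity of random $2$-complexes}, Discrete Comput. Geom. \textbf{67} (2022), 17--32; arXiv:1806.03351.

\bibitem{LT}
Z.~Luria and R.~J.~Tessler, \emph{A sharp threshold for spanning $2$-spheres in random $2$-complexes}, Proc. Lond. Math. Soc. \textbf{119} (2019); arXiv:1609.09837.

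\bibitem{ParPer}
O.~Parczyk and Y.~Person, \emph{Spanning structures and universality in sparse hypergraphs}, Random Structures Algorithms \textbf{49} (2016); arXiv:1504.02243.

\bibitem{Posa}
L.~P\'osa, \emph{Hamiltonian circuits in random graphs}, Discrete Math. \textbf{14} (1976), 359--364.

\bibitem{Rior}
O.~Riordan, \emph{Spanning subgraphs of random graphs}, Combin. Probab. Comput. \textbf{9} (2000), 125--148.

\bibitem{Tutte}
W.~T.~Tutte, \emph{A census of planar triangulations}, Canad. J. Math. \textbf{14} (1962), 21--38.

\bibitem{VZ}
S.~Vakhrushev and M.~Zhukovskii, \emph{Spanning triangulations in random graphs}, arXiv:2605.20361 (2026).

\end{thebibliography}

\end{document}
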